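\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\sn}{{\mathbb S^{n-1}}}
\newcommand{\hh}{{\mathcal H}^{n-1}}
\newcommand{\qed}{\hfill$\square$\par\medbreak}

\title{A short proof of the Cianchi--Maz'ya inequalities\\ in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of the pointwise, rearrangement and norm
inequalities of Cianchi and Maz'ya for Sobolev functions of any order
in arbitrary open subsets of $\rn$. Their boundary difference
quotients are weighted means of a derivative along a chord. This
yields the pointwise estimate without a Green function. The
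rearrangement estimate follows from a covering by balls and the layer
cake formula. The bound along chords also extends their Sobolev
inequality with measure to the endpoint $p=1$.
\end{abstract}

\section{Introduction}\label{intro}

This note gives a simpler proof of the main results of Cianchi and
Maz'ya \cite{CM1}. They showed that every open set $\Omega\subset\rn$
supports inequalities of the type
\begin{equation}\label{general}
\|\nabla^h u\|_{Y(\Omega,\mu)}\le
C\big(\|\nabla^m u\|_{X(\Omega)}+\mathcal N_{\partial\Omega}(u)\big),
\qquad 0<m-h<n,
\end{equation}
with the classical critical exponents, and with constants that do not
depend on the shape of $\Omega$. The seminorm
$\mathcal N_{\partial\Omega}$ uses the boundary values of the
derivatives of $u$ only up to the order $[\frac{m-1}2]$. Their central
theorem is a pointwise estimate for $\nabla^hu$
\cite[Theorem 4.1]{CM1}. It leads to a rearrangement estimate, to a
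reduction of \eqref{general} to one-dimensional inequalities, and to
\eqref{general} for Lebesgue norms
\cite[Theorems 5.1, 6.1 and 6.3]{CM1}. All four results are proved here
in full, and no lemma of \cite{CM1} is used. Numbers refer to the arXiv
version of that paper.

For $m=1$ and Lebesgue measure, such inequalities originate in
\cite{Ma1}; sharp constants for $p>1$ were found in \cite{MV}. The
pointwise estimate with $h=m-1$ and zero boundary data is
\cite[Theorem 1.6.2]{Ma2}. In the general case we know of no earlier
proof besides that of \cite{CM1}. The subsequent papers
\cite{CM2,CM3}, on the symmetric gradient and on Friedrichs
inequalities, rely on its rearrangement bounds.

We keep the outline of \cite{CM1}: a derivative is estimated on a
chord of $\Omega$, the estimate is averaged over directions, and the
result is iterated. The technical steps are replaced as follows.

\smallskip\noindent
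$\bullet$ The estimate on a chord is obtained in \cite{CM1} from a
representation formula, built from Boggio's Green function and
two-point interpolation. Here it comes from the fact that a function
differs from a weighted mean of its values by at most its oscillation.

\smallskip\noindent
$\bullet$ Absolute values are taken before averaging over directions.
The equivalence of two norms on a space of polynomials then replaces
the computation with a biorthogonal system on the sphere.

\smallskip\noindent
$\bullet$ The rearrangement estimate rests in \cite{CM1} on five
auxiliary results, which treat three operators through weak type
inequalities, duality in Lorentz spaces and Holmstedt's formulas for
$K$-functionals. Here one lemma on characteristic functions handles
all three operators.

\smallskip
The tools are classical. Lemma \ref{darboux} is the case of Darboux's
formula \cite[Section 7.1]{WW} usually named after Hermite or
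Obreshkov. The passage from characteristic functions to rearrangement
bounds goes back to Stein and Weiss \cite{SW} and Calder\'on
\cite{Ca}, and inequality \eqref{growth} is used as in the work of
Adams \cite{Ad}. The idea of comparing the boundary operator with a
potential is taken from \cite[Proposition 5.4]{CM1}.

Section \ref{taste} illustrates the argument in low order, and Section
\ref{prelim} fixes the notation. The pointwise and rearrangement
estimates are proved in Sections \ref{pointwise} and \ref{rearr}. The
norm inequalities are deduced in Section \ref{ineq}, where the case
$p=1$ is added. The Appendix concerns a convention on exceptional
sets.

\section{A taste of the argument}\label{taste}

Let $u$ be smooth, and let $(y,z)\subset\Omega$ be a segment with
direction $\vartheta$ and endpoints on $\partial\Omega$. The quotient
$(u(z)-u(y))/|z-y|$ is the mean of $\partial_\vartheta u$ over the
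segment. Hence
$$
|\partial_\vartheta u(x)|\le\int_{(y,z)}|\partial_\vartheta^2u|\,d\mathcal H^1
+\frac{|u(z)-u(y)|}{|z-y|}\qquad\hbox{for $x\in(y,z)$.}
$$
On averaging over the chords through $x$, the left-hand side becomes a
multiple of $|\nabla u(x)|$, and the integral is bounded by a Riesz
potential of $|\nabla^2u|$. This is the pointwise estimate for $m=2$
and $h=1$.

The plain mean of a third derivative would involve second derivatives
on the boundary, which are not allowed when $m=4$. A weight vanishing
at the endpoints removes them:
$$
\int_0^1t(1-t)\psi'''(t)\,dt=\psi'(1)+\psi'(0)-2\big(\psi(1)-\psi(0)\big).
$$
Up to sign, the right-hand side is the third-order quotient of
\cite{CM1}. The weights $t^{\ell-1}(1-t)^{\ell-1}$ produce the
quotients of all orders in the same way.

\section{Preliminaries}\label{prelim}

Throughout, $\Omega$ is an open set in $\rn$, $n\ge2$. Functions and
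measures on $\Omega$ are extended by zero when they are integrated
over lines or balls, and Borel representatives of functions are used.
We write $d\vartheta$ for the surface measure on $\sn$, and
$\mathcal H^d$ for the Hausdorff measure, so that $\mathcal H^n$ is
the Lebesgue measure.

For $x\in\Omega$ and $\vartheta\in\sn$, let
$\mathfrak b(x,\vartheta)=\sup\{t>0:[x,x+t\vartheta]\subset\Omega\}$.
Since $\Omega$ is open, $\mathfrak b$ is lower semicontinuous. Thus
the exit point
$\zeta(x,\vartheta)=x+\mathfrak b(x,\vartheta)\vartheta\in\partial\Omega$
is a Borel function on $\{\mathfrak b<\infty\}$. We set
$g(\zeta(x,\vartheta))=0$ when $\mathfrak b(x,\vartheta)=\infty$. For
Borel functions $g\ge0$ on $\partial\Omega$ and $f\geq0$ on $\Omega$,
and for $1\le k\le n-1$, define
\begin{gather*}
Tg(x)=\int_\sn g(\zeta(x,\vartheta))\,d\vartheta,\\
I_kf(x)=\int_\Omega\frac{f(y)\,dy}{|x-y|^{n-k}},\qquad
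P_\vartheta f(x)=\int_\R f(x+t\vartheta)\,dt,
\end{gather*}
and let $I_0$ be the identity. Polar coordinates give
\begin{equation}\label{polar}
\int_\sn P_\vartheta f(x)\,d\vartheta=2I_1f(x).
\end{equation}
If $1\le k\le n-2$, then
\begin{equation}\label{riesz}
\int_\rn|x-y|^{k-n}|y-z|^{1-n}\,dy=C(n,k)\,|x-z|^{k+1-n},
\end{equation}
by scaling and rotation, the integral being convergent for $x\ne z$.

The space $C^k_{\rm b}(\overline\Omega)$ consists of the functions with
bounded support whose derivatives up to the order $k$ extend
continuously to $\overline\Omega$. For $\vartheta\in\sn$, put
$\partial_\vartheta^ju=\sum_{|\beta|=j}\frac{j!}{\beta!}\vartheta^\beta D^\beta u$.
This is a homogeneous polynomial in $\vartheta$. All norms on the
homogeneous polynomials of degree $j$ are equivalent, so
\begin{equation}\label{norms}
|\nabla^ju(x)|\le C\int_\sn|\partial_\vartheta^ju(x)|\,d\vartheta,
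\qquad|\partial_\vartheta^ju(x)|\le C|\nabla^ju(x)|,
\end{equation}
with $C=C(n,j)$.

The difference quotients of \cite{CM1} are given, for $\ell\in\N$ and
distinct $y,z\in\partial\Omega$, by
$$
\Delta_\ell u(y,z)=\sum_{|\beta|\le\ell-1}
\frac{(2\ell-2-|\beta|)!}{(\ell-1-|\beta|)!\,\beta!}\,
\frac{(z-y)^\beta}{|z-y|^{2\ell-1}}
\big[(-1)^{|\beta|}D^\beta u(z)-D^\beta u(y)\big].
$$
Let $u\in C_{\rm b}^{[j/2]}(\overline\Omega)$. A Borel function
$g_j:\partial\Omega\to[0,\infty]$ is an \emph{upper gradient of order
$j$} of $u$ if
\begin{equation}\label{upper}
\begin{aligned}
|u(y)|&\le g_0(y)&&\hbox{when $j=0$,}\\
|\Delta_\ell u(y,z)|&\le g_j(y)+g_j(z)&&\hbox{when $j=2\ell-1$,}\\
\textstyle\sum_{i=1}^n|\Delta_\ell u_{x_i}(y,z)|&\le g_j(y)+g_j(z)&&\hbox{when $j=2\ell$,}
\end{aligned}
\end{equation}
for $\hh$-a.e. $y,z\in\partial\Omega$. As in \cite{Ha}, this means for
all distinct $y,z$ outside a set $N$ with $\hh(N)=0$. In \cite{CM1},
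$g_j$ is denoted by $g^{[\frac{j+1}2],\natural(j)}$. For a function
space $Z$ on $(\partial\Omega,\hh)$, we let
$\|u\|_{\mathcal V^jZ}$ be the infimum of $\|g_j\|_Z$ over all such
$g_j$.

Two textbook properties of Sobolev functions are needed.

\smallskip\noindent
(S1) If $u\in W^{m,1}_{\rm loc}(\Omega)$ and $\vartheta\in\sn$, then,
for almost every line $\Lambda$ parallel to $\vartheta$, the
restriction of $u$ belongs to $W^{m,1}_{\rm loc}(\Lambda\cap\Omega)$,
and its derivative of order $j\le m$ equals $\partial_\vartheta^ju$
a.e. on $\Lambda\cap\Omega$ \cite[Section 4.9.2]{EG}.

\smallskip\noindent
(S2) If $v\in W^{1,1}_{\rm loc}(\Omega)$, then the means of $v$ over
$B_\varepsilon(x)$ converge, as $\varepsilon\to0$, for $\hh$-a.e.
$x\in\Omega$ \cite[Sections 4.8 and 5.6.3]{EG}.

\smallskip
The limit in (S2) defines the trace of $v$ with respect to any Borel
measure $\nu$ on $\Omega$ which is finite on bounded sets and vanishes
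on $\hh$-null sets. Let $\nu_\varepsilon$ be the measure on $\Omega$
with density $y\mapsto\nu(B_\varepsilon(y))/\mathcal H^n(B_\varepsilon)$.
Jensen's inequality, Fatou's lemma and Fubini's theorem yield
\begin{equation}\label{mollify}
\int_\Omega|v|^q\,d\nu\le\liminf_{\varepsilon\to0}
\int_\Omega|v|^q\,d\nu_\varepsilon\qquad\hbox{for $1\le q<\infty$.}
\end{equation}
Since $\nu_\varepsilon$ is the restriction to $\Omega$ of an average of
translates of $\nu$, it inherits any bound for $\nu(B_r(z))$ that is
uniform in $z\in\rn$.

\section{Pointwise estimates}\label{pointwise}

From now on, $m\in\N$ and $h\in\N\cup\{0\}$ satisfy $0<m-h<n$,
$$
u\in W^{m,1}_{\rm loc}(\Omega)\cap C_{\rm b}^{[\frac{m-1}2]}(\overline\Omega),
$$
and $g_j$ is any upper gradient of order $j$ of $u$, for $j\le m-1$.
The following is \cite[Theorem 4.1]{CM1}.

\begin{theorem}\label{main}{\bf [Pointwise estimate]}
There is a constant $C=C(n,m)$ such that
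\begin{equation}\label{mainest}
|\nabla^hu|\le C\Big(I_{m-h}|\nabla^mu|
+\sum_{k=0}^{m-h-1}I_kTg_{h+k}\Big)\qquad\hbox{a.e. in $\Omega$.}
\end{equation}
\end{theorem}

The theorem follows from a bound in a single direction.

\begin{lemma}\label{chord}
Let $0\le j\le m-1$. Then, for a.e. $(x,\vartheta)\in\Omega\times\sn$,
\begin{equation}\label{chordest}
|\partial_\vartheta^ju(x)|\le C(n,j)\Big(P_\vartheta|\nabla^{j+1}u|(x)
+g_j(\zeta(x,\vartheta))+g_j(\zeta(x,-\vartheta))\Big).
\end{equation}
\end{lemma}

Its proof uses the identity anticipated in Section \ref{taste}.

\begin{lemma}\label{darboux}
Let $\ell\in\N$, $w(t)=t^{\ell-1}(1-t)^{\ell-1}$ and
$\psi\in C^{2\ell-1}[0,1]$. Then
$$
\frac{(-1)^{\ell-1}}{(\ell-1)!}\int_0^1w\,\psi^{(2\ell-1)}\,dt
=\sum_{i=0}^{\ell-1}\frac{(2\ell-2-i)!}{(\ell-1-i)!\,i!}
\big[(-1)^i\psi^{(i)}(1)-\psi^{(i)}(0)\big].
$$
\end{lemma}
{\bf Proof}. Since $w^{(2\ell-1)}=0$, integration by parts turns the
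integral into
$\sum_{i=0}^{2\ell-2}(-1)^i\big[w^{(2\ell-2-i)}\psi^{(i)}\big]_0^1$.
By the symmetry $w(1-t)=w(t)$ and the binomial theorem,
$$
(-1)^iw^{(2\ell-2-i)}(1)=w^{(2\ell-2-i)}(0)
=(-1)^{\ell-1-i}(2\ell-2-i)!\binom{\ell-1}i,
$$
which vanishes for $i\ge\ell$. Substitution gives the identity.\qed

\noindent{\bf Proof of Lemma \ref{chord}}. By Fubini's theorem, it
suffices to fix $\vartheta$ and to work on almost every line $\Lambda$
parallel to $\vartheta$. Orthogonal projection does not increase
$\hh$, so almost every such line misses $N$. We may also assume that
(S1) holds on $\Lambda$, and that $P_\vartheta|\nabla^{j+1}u|$, which
is constant on $\Lambda$, is finite there.

Let $J$ be a component of $\Lambda\cap\Omega$. After a change on a null
subset of $J$, the function $\partial_\vartheta^ju$ is absolutely
continuous on $J$, with oscillation at most
$CP_\vartheta|\nabla^{j+1}u|$. It remains to bound
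$\inf_J|\partial_\vartheta^ju|$. If $J$ is unbounded, the infimum is
zero, because $u$ has bounded support. Otherwise $J=(y,z)$, where
$y=\zeta(x,-\vartheta)$ and $z=\zeta(x,\vartheta)$ for all $x\in J$,
and $u|_J$ is of class $C^j$ up to the endpoints. We claim that
\begin{equation}\label{inf}
\inf_J|\partial_\vartheta^ju|\le C\big(g_j(y)+g_j(z)\big).
\end{equation}
For $j=0$ this follows from the continuity of $u$ at $y$. For
$j=2\ell-1$, apply Lemma \ref{darboux} to $\psi(t)=u(y+t(z-y))$. For
$i\le\ell-1$ one has
$\psi^{(i)}(t)/i!=\sum_{|\beta|=i}(z-y)^\beta D^\beta u(y+t(z-y))/\beta!$,
and therefore
\begin{equation}\label{mean}
\Delta_\ell u(y,z)=\frac{(-1)^{\ell-1}}{(\ell-1)!}
\int_0^1w(t)\,\partial_\vartheta^{2\ell-1}u(y+t(z-y))\,dt.
\end{equation}
As $w>0$ in $(0,1)$, the integral equals $\int_0^1w\,dt$ times the
value of $\partial_\vartheta^{j}u$ at some point of $J$. Thus
\eqref{upper} gives \eqref{inf}. For $j=2\ell$, argue in the same way
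with $\partial_\vartheta u$ in place of $u$, and note that
$|\Delta_\ell\partial_\vartheta u|\le\sum_i|\Delta_\ell u_{x_i}|$.\qed

\noindent{\bf Proof of Theorem \ref{main}}. Integrate \eqref{chordest}
in $\vartheta$. By \eqref{norms} and \eqref{polar},
\begin{equation}\label{step}
|\nabla^ju|\le C\big(I_1|\nabla^{j+1}u|+Tg_j\big)
\qquad\hbox{a.e. in $\Omega$.}
\end{equation}
Let $0\le k\le m-h-1$, so that $k\le n-2$. Apply $I_k$ to \eqref{step}
with $j=h+k$, and use \eqref{riesz} if $k\ge1$. This gives
$$
I_k|\nabla^{h+k}u|\le C\big(I_{k+1}|\nabla^{h+k+1}u|+I_kTg_{h+k}\big)
\qquad\hbox{a.e. in $\Omega$.}
$$
Chaining these $m-h$ inequalities yields \eqref{mainest}.\qed

\section{Estimates in rearrangement form}\label{rearr}

In the rest of the paper, $\mu$ is a Borel measure on $\Omega$ such
that
\begin{equation}\label{measure}
\mu(B_r(x))\le C_\mu r^\alpha\qquad\hbox{for $x\in\Omega$ and $r>0$,}
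\end{equation}
where $\alpha\in(n-1,n]$. The same bound then holds for all $x\in\rn$
with the constant $2^\alpha C_\mu$, and $\mu$ vanishes on $\hh$-null
sets. With respect to $\mu$, the function $\nabla^hu$ is understood as
a trace.

The decreasing rearrangement of a function $f$ is
$f_\mu^*(s)=\inf\{t\ge0:\mu(\{|f|>t\})\le s\}$. We omit the subscript
when the measure is $\mathcal H^n$ on $\Omega$ or $\hh$ on
$\partial\Omega$. For $0\le k<d$ and $\varphi\ge0$, set
$$
H_{d,k}\varphi(s)=s^{-\frac{d-k}\alpha}\int_0^{s^{d/\alpha}}\varphi(r)\,dr
+\frac kd\int_{s^{d/\alpha}}^\infty r^{-\frac{d-k}d}\varphi(r)\,dr,
$$
the second term being absent if $k=0$. The factor $k/d$ is chosen so
that
\begin{equation}\label{hchi}
H_{d,k}\chi_{(0,a)}(s)=\min\big\{a^{\frac kd},\,a\,s^{-\frac{d-k}\alpha}\big\}
\qquad\hbox{for $a,s>0$.}
\end{equation}
The next result is \cite[Theorem 5.1]{CM1}, with the dilation constant
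$c$ of that statement equal to $1$.

\begin{theorem}\label{rearrthm}{\bf [Rearrangement estimate]}
There is a constant $C=C(n,m,\alpha,C_\mu)$ such that, for $s>0$,
\begin{equation}\label{rearrest}
|\nabla^hu|_\mu^*(s)\le C\Big(H_{n,m-h}\big(|\nabla^mu|^*\big)(s)
+\sum_{k=0}^{m-h-1}H_{n-1,k}\big(g_{h+k}^*\big)(s)\Big).
\end{equation}
\end{theorem}

One computation will be used several times. Suppose that
$0\le\gamma_0<\gamma<\gamma_1$, and that a measure $\sigma$ satisfies
$\sigma(B_r(z))\le M\min\{(r/R)^{\gamma_0},(r/R)^{\gamma_1}\}$ for all
$r>0$. Splitting the second integral below at $r=R$ shows that
\begin{equation}\label{growth}
\int\frac{d\sigma(x)}{|x-z|^\gamma}
=\gamma\int_0^\infty\frac{\sigma(B_r(z))}{r^{\gamma+1}}\,dr
\le C(\gamma_0,\gamma,\gamma_1)\,MR^{-\gamma}.
\end{equation}

\begin{lemma}\label{sets}
Let $A$ be a Borel set, and assume that either
\par\noindent
{\rm (i)} $d=n$, $1\le k\le n-1$, $L=I_k$ and $A\subset\Omega$, or
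\par\noindent
{\rm (ii)} $d=n-1$, $0\le k\le n-2$, $L=I_kT$ and $A\subset\partial\Omega$.
\par\noindent
If $\mathcal H^d(A)<a<\infty$, then there is a measure $\sigma$ on
$\rn$, of total mass at most $Ca$, such that
\begin{equation}\label{setest}
L\chi_A(x)\le C\int\frac{d\sigma(z)}{|x-z|^{d-k}}
\qquad\hbox{and}\qquad L\chi_A(x)\le Ca^{\frac kd}
\end{equation}
for every $x\in\Omega$. Here $C=C(n)$.
\end{lemma}
{\bf Proof}. (i) Let $\sigma$ be the Lebesgue measure on $A$. The first
bound holds by definition. The second is \eqref{growth} with $M=Ca$,
$R=a^{1/n}$ and $(\gamma_0,\gamma,\gamma_1)=(0,n-k,n)$.

(ii) Cover $A$ by balls $B_{r_i}(z_i)$ with $\sum_ir_i^{n-1}\le Ca$,
and put $\sigma=\sum_ir_i^{n-1}\delta_{z_i}$. The directions of the
rays from $x$ that meet $B_{r_i}(z_i)$ form a set of measure at most
$C(r_i/|x-z_i|)^{n-1}$. Hence
\begin{equation}\label{shadow}
T\chi_A(x)\le C\int\frac{d\sigma(z)}{|x-z|^{n-1}},
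\qquad\hbox{and clearly}\qquad T\chi_A(x)\le\hh(\sn).
\end{equation}
This settles the case $k=0$. For $k\ge1$, the first bound in
\eqref{setest} follows from \eqref{shadow} and \eqref{riesz}. Moreover,
$\int_{B_r(x)}|y-z|^{1-n}dy\le Cr$ for every $z$, so \eqref{shadow}
gives
$$
\int_{B_r(x)}T\chi_A(y)\,dy\le C\min\{ar,r^n\}.
$$
The second bound is now \eqref{growth} for the measure $T\chi_A\,dy$,
with $R=a^{1/(n-1)}$, $M=CR^n$ and
$(\gamma_0,\gamma,\gamma_1)=(1,n-k,n)$.\qed

\noindent{\bf Proof of Theorem \ref{rearrthm}}. Fix $s>0$, and let
$\nu$ be any Borel measure on $\Omega$ such that
\begin{equation}\label{test}
\nu(B_r(z))\le\min\{1,\,2^\alpha C_\mu r^\alpha/s\}
\qquad\hbox{for $z\in\rn$ and $r>0$.}
\end{equation}
In both cases of Lemma \ref{sets} we have $0<d-k\le n-1<\alpha$. Thus
\eqref{growth}, with $R=s^{1/\alpha}$, gives
$\int|x-z|^{k-d}d\nu(x)\le Cs^{-(d-k)/\alpha}$. Also $\nu(\Omega)\le1$.
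Integrate the two bounds \eqref{setest} against $\nu$, use
\eqref{hchi}, and let $a$ decrease to $\mathcal H^d(A)$. We obtain
$$
\int_\Omega L\chi_A\,d\nu\le C\,H_{d,k}\chi_{(0,\mathcal H^d(A))}(s).
$$
This also holds if $\mathcal H^d(A)=\infty$. Indeed, the right-hand
side is then infinite for $k>0$, while for $k=0$ it equals $C$ and
$T\chi_A\le\hh(\sn)$. Given a Borel function $f\ge0$, take
$A=\{f>t\}$ and integrate in $t$. Since
$f=\int_0^\infty\chi_{\{f>t\}}dt$ and
$f^*=\int_0^\infty\chi_{(0,\mathcal H^d(\{f>t\}))}dt$, it follows that
\begin{equation}\label{cake}
\int_\Omega Lf\,d\nu\le C\,H_{d,k}f^*(s).
\end{equation}

Now let $0\le t<|\nabla^hu|_\mu^*(s)$. Choose a bounded Borel set
$E\subset\{|\nabla^hu|>t\}$ with $\mu(E)>s$, and let
$\nu=\mu|_E/\mu(E)$. Then $\nu$ satisfies \eqref{test}, and so does
each $\nu_\varepsilon$. By \eqref{mollify},
$$
t\le\int_\Omega|\nabla^hu|\,d\nu
\le\liminf_{\varepsilon\to0}\int_\Omega|\nabla^hu|\,d\nu_\varepsilon.
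$$
The measures $\nu_\varepsilon$ are absolutely continuous, so
\eqref{mainest} may be integrated against them. By \eqref{cake}, the
last integral is therefore at most the right-hand side of
\eqref{rearrest}.\qed

\section{Sobolev inequalities}\label{ineq}

For a rearrangement-invariant Banach function space $X$, we denote by
$\overline X$ its representation space on $(0,\infty)$, so that
$\|f\|_X=\|f^*\|_{\overline X}$.

\begin{theorem}\label{reduction}{\bf [Reduction principle]}
Let $X(\Omega)$, $Y(\Omega,\mu)$ and $X_k(\partial\Omega)$,
$0\le k\le m-h-1$, be rearrangement-invariant spaces. Assume that
\begin{equation}\label{hardy}
\|H_{n,m-h}\varphi\|_{\overline Y}\le K\|\varphi\|_{\overline X},
\qquad\|H_{n-1,k}\varphi\|_{\overline Y}\le K\|\varphi\|_{\overline X_k}
\end{equation}
for these $k$ and all non-increasing $\varphi:[0,\infty)\to[0,\infty)$.
Then, with $C=C(n,m,\alpha,C_\mu)$,
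$$
\|\nabla^hu\|_{Y(\Omega,\mu)}\le CK\Big(\|\nabla^mu\|_{X(\Omega)}
+\sum_{k=0}^{m-h-1}\|u\|_{\mathcal V^{h+k}X_k(\partial\Omega)}\Big).
$$
\end{theorem}

\begin{remark}{\rm
The five hypotheses of \cite[Theorem 6.1]{CM1} bound the summands of
the operators in \eqref{hardy} separately, and so imply \eqref{hardy}.
If one of the underlying measures is finite, the corresponding
rearrangements vanish beyond its total mass, and only a truncated form
of \eqref{hardy} is needed, as in \cite[Remark 6.2]{CM1}. The compact,
exponential and $L^\infty$ embeddings of \cite[Theorems 6.4--6.6]{CM1}
are derived there as corollaries, through Hardy inequalities and
Rellich's theorem. We do not repeat those deductions.}
\end{remark}

\begin{theorem}\label{sobolev}{\bf [Sobolev inequality with measure]}
Let $1\le p<\frac n{m-h}$, and set
$$
q=\frac{\alpha p}{n-(m-h)p},\qquad p_k=\frac{p(n-1)}{n-(m-h-k)p}.
$$
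Then, with $C=C(n,m,p,\alpha,C_\mu)$,
$$
\|\nabla^hu\|_{L^q(\Omega,\mu)}\le C\Big(\|\nabla^mu\|_{L^p(\Omega)}
+\sum_{k=0}^{m-h-1}\|u\|_{\mathcal V^{h+k}L^{p_k}(\partial\Omega)}\Big).
$$
\end{theorem}

\begin{remark}{\rm
For $p>1$ this is \cite[Theorem 6.3]{CM1}. The case $p=1$ is an
addition, on which nothing else in this paper depends. It is due to
Maz'ya \cite{Ma1} when $m=1$ and $\mu=\mathcal H^n$; we have not found
the general case in the literature. Its proof estimates level sets by
their projections, as in \cite{Fo,SV}. The Loomis--Whitney inequality
used in those papers is replaced by the energy identity behind
Kaufman's proof of Marstrand's projection theorem; see \cite{Ka} and
\cite[Chapter 9]{Mat}.}
\end{remark}

\noindent{\bf Proof of Theorem \ref{reduction}}. By monotone
convergence, \eqref{hardy} extends to unbounded non-increasing
functions. Take the $\overline Y$ norm in \eqref{rearrest}, apply
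\eqref{hardy}, and pass to the infimum over the functions
$g_{h+k}$.\qed

\noindent{\bf Proof of Theorem \ref{sobolev} for $p>1$}. By Theorem
\ref{reduction}, we need the Hardy inequality
$\|H_{d,k}\varphi\|_q\le C\|\varphi\|_\rho$ for non-increasing
$\varphi\ge0$, where $(d,k,\rho)$ is $(n,m-h,p)$ or $(n-1,k,p_k)$. In
each case $\rho>1$ and $d/\rho-k=\alpha/q$. Moreover $\rho<q$, because
$d-k\rho\le n-1<\alpha$. With $\tau=s^{d/\alpha}$, we have
$H_{d,k}\varphi(s)=\tau^{k/d}\Phi(\tau)$, where
$$
\Phi(\tau)=\int_0^1\varphi(\tau r)\,dr
+\frac kd\int_1^\infty r^{\frac kd-1}\varphi(\tau r)\,dr.
$$
Since $k/d<1/\rho<1$, Minkowski's inequality gives
$\|\Phi\|_\rho\le C\|\varphi\|_\rho$. Since $\Phi$ is non-increasing,
$\tau^{1/\rho}\Phi(\tau)\le\|\Phi\|_\rho$. The required inequality
follows, because
$$
\|H_{d,k}\varphi\|_q^q=\frac\alpha d\int_0^\infty
\big(\tau^{1/\rho}\Phi(\tau)\big)^q\,\frac{d\tau}\tau
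\le\frac\alpha d\,\|\Phi\|_\rho^q.
$$
\qed

\noindent{\bf Proof of Theorem \ref{sobolev} for $p=1$}. Assume first
that $h=m-1$, so that $q=\alpha/(n-1)$ and $p_0=1$. By \eqref{mollify},
we may suppose that $\mu$ has a bounded density. Fix $t>0$ and a
bounded Borel set $E\subset\{|\nabla^hu|>t\}$ with $\mu(E)>0$, and let
$\phi$ be the density of $\mu|_E$. Below, $c$ and $c'$ are positive
constants depending on $n$ and $m$.

By the two inequalities \eqref{norms}, each $x\in E$ satisfies
$|\partial_\vartheta^hu(x)|>ct$ for a set of directions $\vartheta$ of
measure at least $c$. By Lemma \ref{chord}, for almost every such pair
$(x,\vartheta)$ the projection of $x$ on $\vartheta^\perp$ lies either
in $\{P_\vartheta|\nabla^mu|>c't\}$ or in the projection of
$\{g_h>c't\}$. It thus lies in a subset of $\vartheta^\perp$ of measure
at most
$$
\lambda(\vartheta,t)=\hh\big(\vartheta^\perp\cap\{P_\vartheta|\nabla^mu|>c't\}\big)
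+\hh\big(\{g_h>c't\}\big).
$$
The projection of $\mu|_E$ on $\vartheta^\perp$ has density
$P_\vartheta\phi$. By Fubini's theorem and the Cauchy--Schwarz
inequality,
$$
c^2\mu(E)^2\le\int_\sn\lambda(\vartheta,t)\,d\vartheta\,
\int_\sn\|P_\vartheta\phi\|_{L^2(\vartheta^\perp)}^2\,d\vartheta.
$$
By \eqref{polar}, and by \eqref{growth} with $R=\mu(E)^{1/\alpha}$, the
last factor equals
$$
\int_\sn\int_EP_\vartheta\phi\,d\mu\,d\vartheta
=2\int_E\int_E\frac{d\mu(y)\,d\mu(x)}{|x-y|^{n-1}}
\le C\mu(E)^{2-\frac1q}.
$$
Hence $\mu(E)^{1/q}\le C\int_\sn\lambda(\vartheta,t)\,d\vartheta$. Let
$E$ exhaust the level set, and integrate in $t$. By Minkowski's
inequality,
$$
\|\nabla^hu\|_{L^q(\Omega,\mu)}
\le\int_0^\infty\mu(\{|\nabla^hu|>t\})^{\frac1q}\,dt
\le C\big(\|\nabla^mu\|_{L^1(\Omega)}+\|g_h\|_{L^1(\partial\Omega)}\big).
$$

If $h<m-1$, apply the theorem with $(m-1,\frac n{n-1})$ in place of
$(m,1)$. This leaves $q$ and $p_0,\dots,p_{m-h-2}$ unchanged. Then
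bound $\|\nabla^{m-1}u\|_{L^{n/(n-1)}(\Omega)}$ by the case just
proved, with the Lebesgue measure, and note that $p_{m-h-1}=1$.\qed

\section*{Appendix}

The words ``for $\hh$-a.e. $y,z$'' in \eqref{upper} could also be read
as allowing an exceptional set $Z$ of pairs which is null for the
product measure $\hh\times\hh$. All the results remain true under this
reading. Condition \eqref{upper} was used only at the endpoints of
chords, so it suffices to check that
$(\zeta(x,-\vartheta),\zeta(x,\vartheta))\in Z$ only for a null set of
pairs $(x,\vartheta)$.

Fix a compact set $F\subset\Omega$. For $A,A'\subset\rn$, let
$\eta(A,A')$ be the outer measure of the set of
$(x,\vartheta)\in F\times\sn$ such that $\zeta(x,-\vartheta)\in A$ and
$\zeta(x,\vartheta)\in A'$. Suppose that $A$ and $A'$ are balls of radii
$r$ and $r'$. Chords meeting $F$ have length at least
$2\,{\rm dist}(F,\partial\Omega)$, so $\vartheta$ is confined to a set
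of diameter $C_F\max\{r,r'\}$. For each $\vartheta$, the point $x$ is
confined to a cylinder of radius $\min\{r,r'\}$. Hence
$\eta(A,A')\le C_F(rr')^{n-1}$. Coverings by balls now give
$\eta(A,A')\le C_F\hh(A)\hh(A')$ for arbitrary sets. If one factor is
zero and the other is infinite, then $\eta(A,A')=0$ by the projection
argument in the proof of Lemma \ref{chord}. Finally, $Z$ can be covered
by countably many products $A_i\times A_i'$ with
$\sum_i\hh(A_i)\hh(A_i')$ arbitrarily small, and the assertion follows.

\end{document}
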